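\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\pt}{pt}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde X}
\newcommand{\st}{\mathrm{st}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{eg}[prop]{Example}

\begin{document}
\title[A direct proof of the Lau-Leung-Wu relation]{A direct proof of the Lau-Leung-Wu relation for toric Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lau, Leung and Wu equating open Gromov-Witten invariants of a toric Calabi-Yau threefold with closed invariants of a birational one. A rotation of a Lagrangian boundary condition replaces the comparison of Kuranishi structures, and a bijection of curves replaces the blowup and flop formulas.
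\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Lau, Leung and Wu \cite{LLW}, which expresses genus zero open Gromov-Witten invariants of a toric Calabi-Yau threefold as ordinary invariants of a second threefold.

The open invariants count disks of Maslov index two bounded by a moment map fiber. They supply the quantum corrections in the SYZ picture of mirror symmetry \cite{SYZ}. Cho and Oh \cite{CO} classified the holomorphic disks, and Fukaya, Oh, Ohta and Ono \cite{FOOO} defined the invariants in the presence of sphere bubbles. In a Calabi-Yau threefold the bubbled disks are in general obstructed, so they cannot be counted by inspection.

The main result is Theorem \ref{thm_main}. For canonical bundles it reads as follows. The nef condition here is the convexity of the fan assumed in \cite[\S4]{LLW}.

\begin{thm}[\cite{LLW}]\label{cor_main}
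Let $S$ be a smooth projective toric surface with $-K_S$ nef, and let $\pi:S_1\to S$ be the blowup of a torus-fixed point, with exceptional curve $e$. Let $\beta$ be the class of a disk in a fiber of $K_S$. For $0\ne\alpha\in H_2(S,\bZ)$ put $\alpha'=\pi^!\alpha-e$. If all rational curves of class $\alpha'$ in $K_{S_1}$ lie in the zero section, then
\[ n_{\beta+\alpha}=\langle 1\rangle^{K_{S_1}}_{0,0,\alpha'}. \]
\end{thm}

Our argument also proves the second main result of \cite{LLW}.

\begin{thm}[\cite{LLW}]\label{main}
Let $\pi:S_n\to S$ be the blowup of a smooth projective surface at $n\ge1$ distinct points, with exceptional curves $e_i$. Let $X=\bP(K_S\oplus\cO)$, with fiber class $h$, and let $W=\bP(K_{S_n}\oplus\cO)$. For $\alpha\in H_2(S,\bZ)$, nonzero if $n=1$, we have
\[ \langle[\pt],\dots,[\pt]\rangle^X_{0,n,\alpha+nh}=\langle1\rangle^W_{0,0,\pi^!\alpha-\sum e_i}. \]
\end{thm}

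The original proof rests on three results. The first is Chan's open/closed equality \cite{C}, proved by comparing Kuranishi structures chart by chart. Its later extensions \cite{CLLT,CCLT} use the same method. The second is the blowup formula of Gathmann \cite{Ga} and Hu \cite{Hu}, and the third is the flop formula of Li and Ruan \cite{LR}. For general threefolds these two come from relative invariants and the degeneration formula. Related identities have been obtained from the topological vertex \cite{KM,Z}. We use none of these results. Our tools are Gromov compactness, deformation invariance and transversality for generic almost complex structures.

Let us outline the proof. Cut a sphere along its equator and reflect one half. The result is a disk in a product, with boundary on the graph of the reflection. Near the torus fiber $L$ this graph is the member $\theta=0$ of the family of Lagrangians
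\[ \Lambda_\theta=\{(te^{\xi},te^{-\xi}) : t\in L,\ \xi\in e^{i\theta}\bR^3,\ |\xi|<\epsilon\}, \]
while $\Lambda_{\pi/2}$ is an open part of $L\times L$. The holomorphic disks that we count do not change with $\theta$. Hence the disk count equals a count of spheres through a point. Next we perturb the complex structure away from the fiber through that point. The spheres become smooth and their lifts to the blowup miss the flopping curve, so the birational map carries them bijectively to the spheres in the second threefold.

The chain of spaces (fiberwise compactification, blowup, flop) is that of \cite{LLW}. That a flop does not disturb sufficiently generic curves is explained by Morrison \cite[\S4.3]{Mo}, and Wilson \cite{Wi} studies flops by almost complex deformations. Folding along a seam is standard \cite{WW}. For linear elliptic problems, the idea of rotating a transmission condition into a split one is due to Vishik \cite{V}, and was developed by Br\"uning and Lesch \cite{BL}. We do not know of an earlier use of it for counting disks.

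Section \ref{Review} recalls the general facts that we need. Section \ref{bundle} treats closed curves and proves Theorem \ref{main}. Section \ref{toric} contains the rotation argument and the main theorem. Section \ref{generalization} deals with positions of the blown-up point which the construction of \cite{LLW} does not reach.

\section{Gromov-Witten invariants under deformation}\label{Review}

A \emph{curve} is a stable map of genus zero, possibly reducible or multiply covered. It is either closed, or has one boundary circle on a Lagrangian submanifold with trivialized tangent bundle. Marked points may be constrained to submanifolds. \emph{Holomorphic} refers to the given complex structure $J_0$.

\begin{thm}[\cite{FO,FOOO_book}]\label{inv}
A compact moduli space of curves of expected dimension zero, in which no curve has a boundary node, has a virtual count. The count is unchanged along a smooth path of almost complex structures, boundary conditions and constraints, provided that the total moduli space is compact and has no boundary nodes. If all the curves are irreducible, regular and without automorphisms, it is their signed number. The same holds for compact open subsets of moduli spaces.
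\end{thm}

All our invariants are counts of this kind. We write $\langle q_1,\dots,q_n\rangle^X_A$ for the count of spheres of class $A$ through given points $q_i$.

Suppose that the holomorphic curves being counted lie in the interior of a compact set $N$ with a K\"ahler neighborhood. By Gromov compactness, for $J$ close to $J_0$ the $J$-curves in $N$ are close to holomorphic ones. By Theorem \ref{inv} they have the same count. In a noncompact target we consider only these $J$-curves.

Signs come from the determinant line of the linearized operator. Fix a bundle, a trivialized boundary condition and linear constraints. The real Cauchy-Riemann operators then form an affine space, over which the determinant line has an orientation depending only on these data. For spheres it is the complex orientation at the complex linear operators \cite[Appendix A]{MS}.

Let $O$ be a relatively compact open set in a threefold. Call an irreducible curve \emph{free} if it has an injective point mapped into $O$. Every simple sphere meeting $O$ is free. We use the following standard transversality statement, whose last part is the dimension count $2+2<6$.

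\begin{thm}[{\cite[Chapters 3 and 6]{MS}, \cite[Chapter 4]{We}}]\label{trans}
For generic $J$ equal to $J_0$ outside $O$, free curves with given point constraints are regular. In particular free spheres have $c_1\ge0$. A free sphere with $c_1=0$ misses finitely many prescribed holomorphic curves outside $O$. It also misses every free curve of expected dimension zero that has an injective point mapped into $O$ and off that sphere.
\end{thm}

\section{Closed invariants and the projectivization of $K_S$}\label{bundle}

We begin with a local model. Let $B$ be a neighborhood of $0$ in $\bC^2$, and write $(x,z)$ for points of $B\times\bP^1$. Put $H=\{0\}\times\bP^1$ and $q=(0,\infty)$. The threefold
\[ Q=\{(x,[\eta:\eta_0])\in B\times\bP^2 : x\wedge\eta=0\},\qquad \eta\in\bC^2, \]
has one node, at $x=\eta=0$, and two small resolutions.

The first is the graph of $(x,z)\mapsto[zx:1]=[x:1/z]$, which is the blowup of $B\times\bP^1$ at $q$. Let $E$ be its exceptional divisor. The curve over the node is the proper transform $C$ of $H$.

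The second records a line in $\bC^2$ containing $x$ and $\eta$. It is $\bP(K_{\tilde B}\oplus\cO)$, where $\tilde B$ is the blowup of $B$ at $0$, because $z\,dx_1\wedge dx_2\mapsto\eta=zx$ identifies $K_{\tilde B}$ with the tautological bundle. The curve over the node is the exceptional curve $e$ of the zero section. Let $G$ be the divisor $\{x=0\}$.

The two resolutions agree off $C$ and $e$, and $E$ corresponds to $G$. Removing a curve from a threefold does not change $H_2$, so they have the same $H_2$. As $C\cdot E=1$ and $e\cdot G=-1$, the class $[C]$ corresponds to $-[e]$. By adjunction, $c_1$ of a compact curve in either resolution is twice its degree in $\bP^2$. It is therefore positive, except for covers of $C$ and $e$.

Now let $X$ be a K\"ahler threefold containing $n$ disjoint copies of $B\times\bP^1$. Replacing each copy by the first resolution gives the blowup $\rho:\tX\to X$ at $q_1,\dots,q_n$. Replacing each by the second gives a threefold $W$. Let $\alpha\in H_2(X,\bZ)$ have $c_1(\alpha)=0$, and be nonzero if $n=1$. Represent it by a cycle missing the $H_i$, and define classes in $X$, $\tX$ and $W$ by
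\[ A=\alpha+\sum[H_i],\qquad \tilde A=\alpha+\sum[C_i],\qquad A'=\alpha-\sum[e_i]. \]

\begin{prop}\label{closed}
We have $\langle q_1,\dots,q_n\rangle^X_A=\langle1\rangle^W_{0,0,A'}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ and $W$ are projective.
\item[(b)] $n=1$, and there is a compact surface $S\subset X$, meeting $B\times\bP^1$ in $B\times\{0\}$, with the following properties. Each holomorphic curve of class $A$ through $q$ consists of one copy of $H$ and components in $S$. The proper transform $S_1\subset W$ has a K\"ahler neighborhood and contains all holomorphic curves of class $A'$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider (a). Let $O\subset X$ be the complement of thin closed tubes $\{|x|\le r\}$ around the $H_i$. It is also an open set in $\tX$ and in $W$. Take $J$ close to $J_0$, equal to $J_0$ in the tubes, and generic for both $\tX$ and $W$.

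A simple sphere in $\tX$ is either free or inside a tube. So it has $c_1\ge0$, and by Theorem \ref{trans} the simple spheres with $c_1=0$, including the $C_i$, are pairwise disjoint. Since $c_1(\tilde A)=0$, a curve of class $\tilde A$ covers just one of them. The degree is one because $\tilde A\cdot E_i=1$, and the sphere is not a $C_i$ because $\tilde A\ne[C_i]$. Thus the curves of class $\tilde A$ are regular simple spheres missing the $C_i$. In the same way, using $A'\cdot G_i=1$, the curves of class $A'$ are regular simple spheres missing the $e_i$. These are the same spheres in $\tX\setminus\bigcup C_i=W\setminus\bigcup e_i$.

Each of them meets $E_i$ once, transversally, since spheres inside $E_i$ have $c_1>0$. So it projects to a sphere of class $A$ through the $q_i$. Conversely, take a curve of class $A$ through the $q_i$ and lift its nonconstant components to $\tX$. Let $k_i\ge1$ be the total intersection of the lifts with $E_i$. Their total Chern number is $2n-2\sum k_i\ge0$, so every $k_i$ is $1$. By stability no component is contracted to $q_i$, and the lifts form a curve of class $\tilde A$. This gives a bijection between the curves in $X$ and in $\tX$.

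It remains to compare regularity and signs for $\phi=\rho\circ\tilde\phi$. The point constraints restrict the linearized operator $D_\phi$ to sections tangent to $\phi$ at the marked points. The map $d\rho$ intertwines $D_{\tilde\phi}$ with this restriction, and both have index $6$. It is an isomorphism away from the marked points. Near each of them the operators are $\bar\partial$, and $d\rho=\operatorname{diag}(1,\zeta,\zeta)$ in suitable coordinates. Hence $d\rho$ is bijective on kernels. It is onto on cokernels, since forms supported away from the marked points are dense in $L^p$, and so it is bijective there too. This remains true as we scale the antilinear parts of the two operators to zero. Regularity and signs therefore agree, which proves (a).

For (b), choose small compact neighborhoods $\tilde N\subset\tX$ of $S\cup C$ and $N'\subset W$ of $S_1$ with $\tilde N\setminus C=N'\setminus e$. Choose a compact neighborhood $N\subset X$ of $\rho(\tilde N)$. Let $O$ be a relatively compact neighborhood of $N$ with the tube removed. A $J$-curve in $N$ is close to a holomorphic one, and is $C^1$-close to $H$ near the marked point. Its lift therefore lies in $\tilde N$. The argument for (a) now matches the curves in $N$, $\tilde N$ and $N'$.
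\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Trivialize $K_S$ by $dx_1\wedge dx_2$ near each blown-up point. The construction above turns $\bP(K_S\oplus\cO)$ into $\bP(K_{S_n}\oplus\cO)$, and $A'=\pi^!\alpha-\sum e_i$. Apply case (a).
\end{proof}

\section{Open invariants of toric Calabi-Yau threefolds}\label{toric}

As in \cite{LLW}, $X_0$ is a smooth toric threefold with a toric K\"ahler form. Its fan is the cone over a triangulated convex lattice polygon $P$ in a plane $(\nu,\cdot)=1$. The vertices $v_i$ of the triangulation correspond to the toric divisors $D_i$, and $S$ is the union of the compact ones. Fix $D_0\subset S$. Let $L$ be a Lagrangian torus fiber and $\beta\in\pi_2(X_0,L)$ the basic class with $\beta\cdot D_i=\delta_{i0}$. For $b=\beta+\alpha$, the invariant $n_b$ is the count of disks of class $b$ whose boundary marked point goes to a given $p\in L$. One has $n_\beta=1$ \cite{CO,FOOO}.

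The character $f$ defined by $\nu$ vanishes simply along each $D_i$. It is constant on a connected closed curve, and the open orbit $T$ is affine, so all nonconstant spheres lie in $f^{-1}(0)$. Connected closed curves meeting $D_0$ lie in a fixed compact set $Z$, namely a fiber of the proper map from $X_0$ to the affine toric variety of the cone over $P$.

Choose characters $x_1,x_2$ forming a basis of $v_0^\perp$. In the coordinates $(x_1,x_2,f)$, the union of $T$ and the open orbit of $D_0$ is $U=(\bC^*)^2\times\bC$. After a translation, $L$ is the unit torus and $p=(1,1,1)$.

Cutting the moment polyhedron by $(v_0,\cdot)\le c$ with $c\gg0$ gives a projective toric variety. Its fan adds the ray $-v_0$ and joins it to the boundary cones. Let $X$ be a smooth toric open subset of it which contains $X_0$ and whose part $D_\infty=X\setminus X_0$ is a nonempty affine open subset of the new divisor. Then $X\supset(\bC^*)^2\times\bP^1$. The formula $u_\st(\zeta)=(1,1,\zeta)$ defines the \emph{standard} disk, of class $\beta$, and the \emph{standard} sphere, of class $h$.

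On $T$ the K\"ahler form of $X_0$ has a strictly convex potential in the variables $\log|x_1|,\log|x_2|,\log|f|$. Using a cutoff, replace this potential near the origin by its quadratic Taylor polynomial. This $C^2$-small change does not affect $n_b$. Near $L$ the form now has constant coefficients in logarithmic coordinates, and vanishes on $e^{i\theta}\bR^3$ for every $\theta$. So for small $\epsilon$,
\[ \Lambda_\theta=\{(te^{\xi},te^{-\xi}) : t\in L,\ \xi\in e^{i\theta}\bR^3,\ |\xi|<\epsilon\}\subset X_0\times U,\qquad 0\le\theta\le\pi/2, \]
is Lagrangian. It is open in a subgroup of $T\times T$, and we trivialize its tangent bundle by translation. We delete its frontier from the target.

For $\alpha\in H_2(X_0,\bZ)$ consider three problems of expected dimension zero.
\begin{enumerate}
\item[(D)] Disks in $(X_0,L)$ of class $\beta+\alpha$ through $p$.
\item[(S)] Spheres in $X$ of class $h+\alpha$ through $p$.
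\item[(R$_\theta$)] Disks $(u,u')$ in $(X_0\times U,\Lambda_\theta)$ of class $[(u_\st,u_\st)]+(\alpha,0)$, with a boundary marked point at $(p,p)$ and an interior marked point on $\{f=\frac12\}\times\{f=\frac12\}$.
\end{enumerate}
In (R$_\theta$) the standard curve is $(u_\st,u_\st)$, marked at $\zeta=1$ and $\zeta=\frac12$.

\begin{lem}\label{classify}
In each problem, every holomorphic curve is the standard curve with a tree of spheres in $Z$, of class $\alpha$, attached at $\zeta=0$. The tree is empty if $\alpha=0$.
\end{lem}

\begin{proof}
A holomorphic disk in $X_0$ with boundary in $T$, meeting each $D_i$ with multiplicity $k_i$, has boundary class $\sum k_iv_i$. Applying $\nu$ shows that it lies in $U$ if this class is $0$ or $v_0$. We use this three times.

For (D), the function $f$ has one zero on the disk components in total. So one of them has boundary class $v_0$, and the others lie in $T$. A nowhere zero holomorphic function of modulus one on the boundary is constant. Hence the first component is standard and the others are constant. Constant ones are excluded by stability.

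For (S), the divisor $D_\infty$ contains no compact curve and $(h+\alpha)\cdot D_\infty=1$. The nonconstant component through $p$ cannot lie in $X_0$, so it meets $D_\infty$ once, and the other components lie in $X_0$. Removing a small disk around the intersection point leaves a disk with boundary class $v_0$. Thus $x_1,x_2$ are holomorphic on this component, which is therefore standard.

For (R$_\theta$), the boundary loops of $u$ and $u'$ on a disk component are homotopic in $T$. Their class is $dv_0$, where $d\ge0$ is the number of zeros of $f(u')$, and these numbers add up to one. So $u$ maps the component into $U$. The functions $\log x_j(u)\pm\log x_j(u')$ are holomorphic with boundary values on a line, hence constant. When $d=0$ the same applies to $f$, and the component is constant. By stability there is only one disk component. It has $d=1$ and carries both marked points, which we place at $1$ and $\frac12$.

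The ratio $R=f(u)/f(u')$ has at most one pole and sends the boundary into a short arc through $1$. By the argument principle it takes each value off the arc at most once. But $R(1)=R(\frac12)=1$. If $R$ were nonconstant, some value near $1$ and off the arc would be taken both near $\zeta=1$ and near $\zeta=\frac12$. So $R=1$. Then $f(u)=f(u')$ is an automorphism of the disk fixing $1$ and $\frac12$, and equals $\zeta$.
\end{proof}

\begin{prop}\label{openclosed}
For every $\alpha\in H_2(X_0,\bZ)$ we have $n_{\beta+\alpha}=\langle p\rangle^X_{h+\alpha}$.
\end{prop}

\begin{proof}
By the lemma, the moduli space of (R$_\theta$) is compact, has no boundary nodes, and is independent of $\theta$. By Theorem \ref{inv} its count $m_\theta$ is constant. We identify $m_{\pi/2}$ and $m_0$.

Let $O$ be a relatively compact open subset of $\{|f|<\frac13\}\subset X_0$ containing $Z$ and $u_\st(\{|\zeta|\le\frac14\})$. Take a generic $J$ close to $J_0$ and equal to $J_0$ outside $O$. A $J$-curve for (D) or (S) has a main component which is $C^1$-close to the standard one on $|\zeta|\ge\frac1{10}$. The rest of the curve lies in $O\cap\{|f|<\frac15\}$. The main component is thus free, with injective points on $|\zeta|=\frac14$, and has expected dimension zero. Any other nonconstant component would cover a free sphere with $c_1=0$. By Theorem \ref{trans} the curve is irreducible and regular.

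Each such disk $u$ meets $\{f=\frac12\}$ once, transversally. Each such sphere $\phi$ meets $\{f=\frac12\}$ and $\{f=2\}$ once, transversally. So they have unique parametrizations with
\[ u(1)=\phi(1)=p,\qquad f(u(\tfrac12))=f(\phi(\tfrac12))=\tfrac12,\qquad f(\phi(2))=2. \]
We compute $m_\theta$ with $J\times J_0$.

The Lagrangian $\Lambda_{\pi/2}$ is a neighborhood of the diagonal in $L\times L$. The second factor of a curve for (R$_{\pi/2}$) is a holomorphic disk of class $\beta$, and the constraints force it to be $u_\st$. Hence $u\mapsto(u,u_\st)$ is a bijection from the curves of (D) to those of (R$_{\pi/2}$).

The Lagrangian $\Lambda_0$ is an open part of the graph of $\sigma(a)=1/\bar a$ on $T$. This map extends to an antiholomorphic isomorphism from $(\bC^*)^2\times(\bP^1\setminus0)$ onto $U$. Hence
\[ \phi\longmapsto\bigl(\phi(\zeta),\,\sigma\phi(1/\bar\zeta)\bigr),\qquad|\zeta|\le1, \]
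is a bijection from the curves of (S) to those of (R$_0$). For the inverse, the two halves join continuously along $|\zeta|=1$, and so holomorphically by Morera's theorem.

On linearized operators, the first bijection adds a fixed invertible summand. The second rewrites a section over the sphere as two sections over the disk that match on the boundary. Both preserve regularity.

For the signs, recall that $c_1(\alpha)=0$. So the tangent bundle along each curve is isomorphic to that along the standard curve, by an isomorphism respecting the $T$-invariant frame where $\frac12\le|\zeta|\le2$. The linearized operators of (D), and likewise those of (S), thus lie in one affine space of Cauchy-Riemann operators, independent of $\alpha$. The two operations just described are defined on these whole affine spaces. They therefore multiply all signs by constants $\varepsilon,\varepsilon'\in\{\pm1\}$ independent of $\alpha$, and
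\[ \varepsilon\,n_{\beta+\alpha}=m_{\pi/2}=m_0=\varepsilon'\langle p\rangle^X_{h+\alpha}. \]
For $\alpha=0$ both invariants equal $1$. Hence $\varepsilon=\varepsilon'$.
\end{proof}

\begin{thm}[\cite{LLW}]\label{thm_main}
Let $X_0$, $S$, $L$ and $\beta$ be as above, and let $b=\beta+\alpha$ with $0\ne\alpha\in H_2(S,\bZ)$. Let $y\in D_0$ be a torus-fixed point at which $S$ is smooth. There is an explicit toric Calabi-Yau threefold $W_0$ such that
\begin{enumerate}
\item $W_0$ is birational to $X_0$;
\item the union $S_1$ of its compact divisors is the blowup $\pi:S_1\to S$ at $y$.
\end{enumerate}
Let $\alpha'=\pi^!\alpha-e$. If every rational curve of class $\alpha'$ in $W_0$ lies in $S_1$, then
\[ n_b=\langle1\rangle^{W_0}_{0,0,\alpha'}. \]
\end{thm}

As in \cite{LLW}, the fan of $W_0$ need not be convex. The statement there leaves the position of $y$ implicit. Its proof takes a boundary edge $v_1v_2$ of $P$, adds the vertex $w=v_1+v_2-v_0$, and flops the adjacent triangle $v_jv_1v_2$. This blows up a point of $D_j$ only if $w+v_j=v_1+v_2$, that is, $j=0$. We now prove the theorem in this situation, where $y$ corresponds to a triangle $v_0v_1v_2$ with $v_1v_2\subset\partial P$. The remaining case is reduced to it in Section \ref{generalization}.

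\begin{proof}
Let $(x_1,x_2,z)$ be the coordinates dual to $v_1,v_2,v_0$, so that $f=x_1x_2z$. Take $X=X_0\cup(\bC^2\times\bP^1)$, which is obtained by adding the cone $\langle v_1,v_2,-v_0\rangle$. Form $\tX$ and $W$ as in Section \ref{bundle}, with $B=\bC^2$, and put $W_0=W\setminus\{\eta_0=0\}$. Then $W_0$ is $X_0$ with the chart $\bC^3$ replaced by $K_{\tilde B}$. In its fan the triangle $v_0v_1v_2$ is replaced by $v_0v_1w$ and $v_0v_2w$. This gives (1) and (2), and $A'=\alpha'$.

We check condition (b) of Proposition \ref{closed}. An ample line bundle $\mathcal L$ on $X_0$ is trivial on $\bC^3$, so it induces a bundle on $W_0$. Since $G|_{S_1}=e$, the bundle $\mathcal L^k(-G)$ is ample on $S_1$ for $k\gg0$. A line bundle which is ample on a compact analytic subset has a metric of positive curvature near that subset \cite[\S3]{DP}. So $S_1$ has a K\"ahler neighborhood.

The divisor $\{\eta_0=0\}$ has degree zero on $\alpha'$, and positive degree on each irreducible compact curve that meets it. Thus every holomorphic curve of class $\alpha'$ in $W$ lies in $W_0$, and by hypothesis in $S_1$.

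Let $\Gamma$ be a holomorphic curve of class $h+\alpha$ through $q$. It meets $D_\infty$ only once, transversally, so it lifts to a curve $\tilde\Gamma$ of class $\tilde A$. Let $\Gamma'\subset W$ be the proper transform of the components other than $C$, with their multiplicities. It is nonempty because $\alpha\ne0$, and
\[ \alpha'=[\Gamma']+k[e],\qquad k=\Gamma'\cdot G-1. \]
No irreducible component of $\Gamma'$ lies in $G$. Each connected component meets $G$, because $\Gamma\cup H$ is connected. So $k\ge0$, and $\Gamma'$ is connected if $k=0$. If $k>0$ then $\tilde\Gamma$ meets $C$, and $\Gamma'\cup e$ is connected. In both cases $\Gamma'+ke$ is a rational curve of class $\alpha'$, and so lies in $S_1$. Hence $\Gamma$ consists of one copy of $H$ and components in $S$. Proposition \ref{closed} gives $\langle q\rangle^X_{h+\alpha}=\langle1\rangle^{W_0}_{0,0,\alpha'}$.

Finally, move $p$ to $q$ along $(x_1,x_2,z)=(s,s,1/s)$, for $1\ge s\ge0$. The curves through these points stay in the compact set $Z\cup(\{|x_1|,|x_2|\le1\}\times\bP^1)$. This follows from Lemma \ref{classify} and a translation for $s>0$, and from the previous paragraph for $s=0$. By Theorem \ref{inv} and Proposition \ref{openclosed},
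\[ n_b=\langle p\rangle^X_{h+\alpha}=\langle q\rangle^X_{h+\alpha}=\langle1\rangle^{W_0}_{0,0,\alpha'}.\qedhere \]
\end{proof}

For $X_0=K_S$ the construction gives $W_0=K_{S_1}$, which proves Theorem \ref{cor_main}.

\begin{eg}
For $X_0=K_{\bP^2}$ we get $W_0=K_{\mathbb F_1}$, and the hypothesis holds because $\mathbb F_1$ is Fano. Let $\ell$ be the line class. The closed invariants computed in \cite{CKYZ} give $n_{\beta+k\ell}=-2,\,5,\,-32,\,286$ for $k=1,2,3,4$, as in \cite{LLW}.
\end{eg}

\section{A generalization to other points of $D_0$}\label{generalization}

We first treat the case of Theorem \ref{thm_main} in which $v_1v_2$ is an interior edge. As $S$ is smooth at $y$, both endpoints lie on $\partial P$. The edge cuts $P$ into convex polygons $P^-\ni v_0$ and $P^+$. Let $X^\pm\subset X_0$ be the corresponding open sets, so that $S=S^-\sqcup S^+$. Construct $W_0^-$ from $X^-$ as above. Define $W_0$ by adding to its fan the cone over a distant lattice translate of $P^+$. Properties (1) and (2) hold.

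A character orthogonal to $v_1,v_2$ and positive on $P^+$ defines a morphism $X_0\to\bP^1$. It sends $S^-$ to $\infty$ and $S^+$ to $0$, and $X^-$ is the preimage of $\bP^1\setminus0$. It has degree zero on $\alpha$, so by Lemma \ref{classify} all disks of class $b$ lie in $X^-$. The toric boundary of $W_0$ is disconnected, and curves of class $\alpha'$ meet $G$, so they all lie in $W_0^-$. If $\alpha$ comes from $H_2(S^-)$, the theorem for $X^-$ gives the result. Otherwise $\alpha$ has nonzero degree on some $D_j$ with $v_j\in P^+\setminus\{v_1,v_2\}$, and both moduli spaces are empty. This completes the proof of Theorem \ref{thm_main}.

If $D_0$ has no torus-fixed point at which $S$ is smooth, then no toric $W_0$ satisfies (2) with $y\in D_0$. Indeed, the self-intersections of a double curve in the two adjacent surfaces must add up to $-2$, so $y$ would be a smooth point of $S$. The torus of $W_0$ would induce a two-dimensional torus acting on $D_0$, fixing $y$ and preserving the double curves. This is a maximal torus in the group of automorphisms of $D_0$ preserving those curves. It is thus conjugate to the original torus, which would then also fix a smooth point of $S$.

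Even in that case the identity survives, with a threefold which need not be toric.

\begin{prop}
Let $D_0$ be any compact toric divisor and $y$ a point of its open orbit. Then Theorem \ref{thm_main} holds with a Calabi-Yau threefold $W_0$, not necessarily toric.
\end{prop}

\begin{proof}
We may assume $y=(1,1)$ in $B=(\bC^*)^2$. Take $X=X_0\cup(B\times\bP^1)$, and apply the construction of Section \ref{bundle} at $y$. Then $W_0$ is $X_0$ with $U=K_B$ replaced by $K_{\tilde B}$, so it has trivial canonical bundle and satisfies (1) and (2). Condition (b) is checked exactly as in Section \ref{toric}. The proof ends as before, now moving $p$ to $q$ along $H$.
\end{proof}

\end{document}
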